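\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\providecommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\def\p{\partial}
\def\ls{\lesssim}
\def\eps{\varepsilon}
\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cE{\mathcal E}
\def\Gl{G_{\rm loc}}
\def\Gf{G_{\rm far}}

\title[Inflow Problem for the 3D Euler System]{Stability and Instability of the Inflow Problem for the 3D Euler System}
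\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Wang proved that a positive shear flow of the 3D incompressible Euler system in a finite square or circular pipe is stable under inflow BC, provided that the shear is small and the vorticity satisfies vanishing conditions on the wall. We remove the wall conditions, allow every smooth simply connected cross-section, and replace smallness by a spectral condition. The linearized problem has discrete spectrum. The flow is nonlinearly exponentially stable if the spectrum lies in $\re\lambda<0$, and nonlinearly unstable if it meets $\re\lambda>0$. The first case occurs under an explicit bound on $\|\nabla\log U\|_{L^\infty}$, where $U$ is the profile. The second occurs in square and circular pipes of every length, for profiles arbitrarily close to a constant in $W^{1,q}$, $q<\infty$.
\end{abstract}

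\maketitle

\section{Introduction}

Take the transport equation on $0<x<1$ with zero inflow and a bounded linear feedback $K$:
\[
\p_tf+\p_xf=Kf,\qquad f|_{x=0}=0.
\]
Multiplication by $w=e^{-Nx}$ gives
\[
[\p_t+\p_x+N-K]\{wf\}=(wK-Kw)f .
\]
The damping term $N$ is the mechanism used by Guo and Wang \cite{GW}. For large $N$ it dominates $K$, whatever the size of $K$, and only the commutator is left. If $K$ is a singular integral of order zero, the commutator is compact, so only finitely many modes can fail to decay. Such modes may exist: for $Kf=a\int_0^1f$ there is a growing one as soon as $a>2$. We show that both features are present for the 3D Euler system in a pipe. This improves the Euler theorem of \cite{GW}; we do not discuss their result on 1D conservation laws.

\subsection{3D Incompressible Euler System}

Let $\Omega=(0,L)\times D$ and $x=(x_1,x')$, where $D\subset\mathbb R^2$ is a bounded, smooth, simply connected domain or the square $(-1,1)^2$. The inlet, outlet and wall are
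\[
\gamma_-=\{0\}\times D,\qquad\gamma_+=\{L\}\times D,\qquad\gamma_0=[0,L]\times\p D,
\]
and $\nu$ is the outward normal. A prime denotes the last two components. Fix $3<p<\infty$ and a shear flow
\[
u_s=(U(x'),0,0),\quad\omega_s=\curl u_s=\nabla U\times e_1,\qquad U\in W^{3,p}(D),\quad\min_{\bar D}U>0 .
\]
The perturbation $v=u-u_s$, with $\omega=\curl v$, solves
\beq\label{euler}
\begin{cases}
\p_tv+(u_s+v)\cdot\nabla v+v\cdot\nabla u_s+\nabla P=0,\quad\dive v=0\quad\text{in }\Omega,\qquad v|_{t=0}=v_0,\\
v\cdot\nu=0\text{ on }\gamma_0,\qquad v_1=b^\pm\text{ on }\gamma_\pm,\qquad\omega=\omega_b\text{ on }\gamma_- .
\end{cases}
\eeq

$\bullet$ \textit{Data and Solutions.} Let $r(x)$ be the distance from $x$ to the two rims $\{0,L\}\times\p D$. Fix $\beta\in(1-\frac2p,1-\frac1p)$ and set
\begin{align*}
\norm{v}_{\cX}&=\norm{v}_{W^{1,p}(\Omega)}+\norm{\curl v}_{W^{1,p}(\Omega)}+\|r^\beta\nabla^2v\|_{L^p(\Omega)},\\
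\cB(t)&=\sum_{j=0}^1\Big\{\|\p_t^jb^\pm(t)\|_{W^{2-j-1/p,p}(D)}+\|\p_t^j\omega_b(t)\|_{W^{1-j,p}(D)}\Big\}.
\end{align*}
Thus $W^{2,p}(\Omega)\subset\cX$. The data are \emph{admissible} if $\cB$ is bounded, $v_0\in\cX$ is divergence free and satisfies the BC in \eqref{euler} at $t=0$, and, as in \cite{GKM,GW},
\beq\label{adm}
\int_Db^-=\int_Db^+,\qquad\omega_{b,1}=0,\qquad\dive'\big\{(U+b^-)(\omega_s+\omega_b)'\big\}=0 .
\eeq
A \emph{solution} on $[0,T]$ has $v\in L^\infty(0,T;\cX)$ and $\p_tv\in L^\infty(0,T;W^{1,p})$.

$\bullet$ \textit{Eigenvalues.} We call $\lambda\in\mathbb C$ an \emph{eigenvalue} if some $0\ne v\in H^1(\Omega)$ solves
\beq\label{eig}
\begin{cases}
\lambda\omega+U\p_1\omega=\omega\cdot\nabla u_s+\omega_s\cdot\nabla v-v\cdot\nabla\omega_s,\quad\omega=\curl v,\quad\dive v=0,\\
v\cdot\nu=0\text{ on }\p\Omega,\qquad\omega=0\text{ on }\gamma_- .
\end{cases}
\eeq
Let $\Lambda(U)$ be the supremum of the real parts of the eigenvalues, with $\sup\emptyset=-\infty$.

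The following theorem holds for every positive profile.

\begin{theorem}\label{main}
(1) Each half-plane $\{\re\lambda\ge a\}$ contains finitely many eigenvalues.

(2) Let $0\le\sigma<-\Lambda(U)$. There exist $\eps_0,C>0$ such that, for admissible data with
\[
m:=\norm{v_0}_{\cX}+\sup_{t\ge0}e^{\sigma t}\cB(t)\le\eps_0,
\]
problem \eqref{euler} has a unique solution on $[0,\infty)$, and
\beq\label{decay}
\norm{v(t)}_{\cX}+\norm{\p_tv(t)}_{W^{1,p}(\Omega)}\le Cme^{-\sigma t}\quad\text{for a.e. }t>0 .
\eeq

(3) Let $\Lambda(U)>0$. There exist $c_0>0$ and solutions $v^\eps$ on $[0,T_\eps]$, with $b^\pm=0$ and $\omega_b=0$, such that $\norm{v^\eps(0)}_{\cX}\to0$ as $\eps\to0$ and $\norm{v^\eps(T_\eps)}_{L^2(\Omega)}\ge c_0$.
\end{theorem}

The weight $r^\beta$ cannot be omitted. If $v\in C^1(\bar\Omega)$ is tangent to $\p\Omega$, then $\omega\cdot(\nu\times e_1)=0$ at the smooth points of the rims, $\nu$ being the normal of $\gamma_0$. But $v_0=0$, $b^\pm=0$, $\omega_b'=\min(t,1)U^{-1}\nabla^\perp\Psi$ are admissible for every smooth $\Psi(x')$. If $\p_\nu\Psi\not\equiv0$, the solution therefore lies outside $W^{2,p}(\Omega)$ for all $t>0$.

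\subsection{Stable and Unstable Shear Flows}

Let $\mu_D$ be the first nonzero Neumann eigenvalue of $-\Delta$ in $D$. Our second result gives an explicit class of stable profiles.

\begin{theorem}\label{stable}
Let $\kappa=\norm{\nabla\log U}_{L^\infty(D)}$. Then $\Lambda(U)<0$ whenever
\beq\label{crit}
\kappa\le\frac12\sqrt{\mu_D+\frac{\pi^2}{L^2}} .
\eeq
If $\kappa<\frac12\sqrt{\mu_D}$, then $\Lambda(U)\le-(\frac12\sqrt{\mu_D}-\kappa)\min U$ for every length $L$.
\end{theorem}

One might hope that the outflow stabilizes every positive shear flow. Our third result disproves this.

\begin{theorem}\label{unstable}
Let $D$ be the square or the unit disk, and let $L>0$. For all $\Lambda_0,\eps>0$ and $q<\infty$ there is $U\in C^\infty(\bar D)$ with
\[
\norm{U-1}_{L^\infty(D)}+\norm{\nabla U}_{L^q(D)}<\eps,\qquad\Lambda(U)>\Lambda_0 .
\]
It is a monotone function of $x_2$, respectively of $|x'|$, and is constant near both ends of the range of that variable.
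\end{theorem}

The closest earlier result is Theorem 1.2 of \cite{GW}. It concerns the square and the disk with $L=2$ and gives a global $W^{2,p}$ bound under two further hypotheses. The first is $\norm{\nabla U}_{W^{2,p}}<\delta(\min U)^2/(1+\min U)$ for an unspecified small $\delta$. The second is that $\omega_s$, $\curl v_0$ and $\omega_b$ are normal to the wall (square) or vanish on it (disk), together with related conditions on $b^\pm$. For small $\delta$ the first hypothesis implies \eqref{crit}, and by uniqueness our solution is then theirs. Theorems \ref{main} and \ref{stable} drop the second hypothesis, replace the first by \eqref{crit}, and add exponential decay. For $L=2$, condition \eqref{crit} covers the Couette flow $a+x_2$ in the square for $a\ge2$, and the Poiseuille-type flow $a-|x'|^2$ in the disk for $a\ge2.7$. Neither is covered by \cite{GW} for any $a$.

The profiles of Theorem \ref{unstable} satisfy the wall conditions of \cite{GW}, and they are nonlinearly unstable by Theorem \ref{main}. So some restriction on $U$ is necessary, and the $L^\infty$ norm in \eqref{crit} cannot be replaced by an $L^q$ norm. The order $1/L$ in \eqref{crit} is also correct for short square pipes. Indeed, take an unstable planar mode for $L=1$, reflect it in $x_2$ to fill $n$ adjacent channels, and shrink by the factor $n$. This gives instability for $L=1/n$ with $\kappa=C/L$. We do not treat the marginal case $\Lambda(U)=0$, and we do not claim that the constant in \eqref{crit} is optimal.

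The planar problem with these BC goes back to Yudovich \cite{Y}. Morgulis and Yudovich \cite{MY1,MY2} proved linear asymptotic stability of planar through-flows, both under a smallness condition and by Arnold's method. See \cite{M} for a sufficient condition for nonlinear stability, \cite{IMC} for the spectra of open flows, and \cite{GMV} for computations showing self-oscillations in a finite channel. We are not aware of an earlier proof that a positive shear flow can be unstable under these BC. Local existence in 3D is treated in \cite{AKM,GKM}. Recent planar results include \cite{GY} on viscous channel flows and \cite{KOX} on Gevrey solutions.

The main difficulty in Theorem \ref{main} is the singularity of $\nabla v$ at the rims, which \cite{GW} avoids through the wall conditions. We keep the singularity and use that every particle passes it with positive speed, so that it is integrable along characteristics. Large shear is handled by the commutator argument above, which controls the $W^{1,p}$ norm of $\omega$ by its $L^2$ norm (Lemma \ref{highlow}). The passage from linear to nonlinear instability follows the bootstrap of Guo and Strauss \cite{GS}. Theorem \ref{stable} is an energy identity for the Lagrangian displacement, a classical unknown \cite{FR}. For Theorem \ref{unstable} we use Rayleigh's piecewise linear shear layer \cite{R}. A wave grows as it travels downstream, and on leaving the pipe it forces the inlet through the nonlocal velocity. Feedback loops of this type are familiar from the work of Kulikovskii \cite{Ku}; we compute the gain of the loop with error bounds.

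We write $\norm{\cdot}_q$ for the $L^q(\Omega)$ norm and $[a,b]=a\cdot\nabla b-b\cdot\nabla a$. Constants in $\ls$ do not depend on $T$, on the data, or on the large parameters $N$ and $k$ below.

\section{3D Incompressible Euler System}

\subsection{Linear Transport Equation}

Put $d(x)=\min(x_1,L-x_1)\le r(x)$ and $\theta=\frac1{2p}<\beta$. Let $u$ be continuous on $[0,T]\times\bar\Omega$, with
\beq\label{ucond}
\dive u=0,\qquad u\cdot\nu=0\text{ on }\gamma_0,\qquad u_1\ge c>0,\qquad|u|+d^\theta|\nabla u|\le M .
\eeq
Let $X(s)=X(s;t,x)$ be the characteristic of $u$ through $(t,x)$. Followed backward, it reaches $\bar\gamma_-$ or $s=0$ at a first time $\tau=\tau(t,x)$. We write $y=X'(\tau)$. Clearly $t-\tau\le T_*:=L/c$, and since $u_1\ge c$,
\beq\label{integ}
\int_\tau^td(X(s))^{-a}\,ds\le\frac1c\int_0^Ld^{-a}\,dx_1<\infty\qquad(a<1).
\eeq

\begin{lemma}\label{flow}
Characteristics are unique, and they neither enter nor leave a face of $\gamma_0$. The maps $x\mapsto\tau$ and $x\mapsto X(\max(s,\tau))$ are Lipschitz, with constants depending only on $c,M,\Omega$. The map $x\mapsto X(s)$ preserves measure on $\{\tau<s\}$. On $\{\tau>0\}$ the map $x\mapsto(\tau,y)$ is injective, with $dx=u_1(\tau,0,y)\,d\tau\,dy$.
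\end{lemma}

\begin{proof}
Two points $x,\bar x$ can be joined in $\bar\Omega$ by a path of length $\ls|x-\bar x|$ on which $x_1$ is monotone. Hence $|u(s,x)-u(s,\bar x)|\ls(d(x)^{-\theta}+d(\bar x)^{-\theta})|x-\bar x|$. By \eqref{integ} and Gronwall's inequality, the distance between two characteristics changes by at most a constant factor. So does the distance from a characteristic to a face of $\gamma_0$. When one of two characteristics is on $\gamma_-$, the other is within $C|x-\bar x|$ of it, so $u_1\ge c$ gives $|\tau(t,x)-\tau(t,\bar x)|\ls|x-\bar x|$. The last two statements are Liouville's theorem for the divergence free field $(1,u)$.
\end{proof}

For the problem
\beq\label{transport}
\p_tf+u\cdot\nabla f=h,\qquad f|_{t=0}=f_0,\qquad f|_{\gamma_-}=f_b,
\eeq
we use the formula
\beq\label{formula}
f(t,x)=f_{\rm in}(t,x)+\int_\tau^th(s,X(s))\,ds,\qquad
f_{\rm in}=\begin{cases}f_0(X(0)),&\tau=0,\\f_b(\tau,y),&\tau>0.\end{cases}
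\eeq
A \emph{test function} is a smooth function on $[0,T]\times\bar\Omega$ that vanishes near $\gamma_0\cup\gamma_+$ and near $t=T$. For $N\ge0$ let $w=e^{-Nx_1}$ and
\[
\norm{h}_{Y_N}=\norm{wh}_p+\|wr^\beta\nabla h\|_p+\norm{h}_{L^p(\gamma_-)} .
\]
Since $\beta p'<1$, where $p'=p/(p-1)$, this norm controls the $W^{1,1}(\Omega)$ norm.

\begin{theorem}\label{trans}
(1) Let $f,h\in L^1$ satisfy $\iint\{f(\p_t\phi+u\cdot\nabla\phi)+h\phi\}=0$ for all test functions $\phi$. Then \eqref{formula} holds with $f_{\rm in}=0$, and
\beq\label{low}
\norm{f(t)}_q^q\ls\int_0^t\|d^\theta h(s)\|_q^q\,ds,\qquad q\in\{2,p\}.
\eeq
(2) Let $f_0\in W^{1,p}(\Omega)$, $(f_b,\nabla_{t,x'}f_b)\in L^\infty(0,T;L^p(D))$, $f_0|_{\gamma_-}=f_b(0)$ and $h\in L^\infty(0,T;Y_N)$. Then \eqref{formula} is the unique solution of \eqref{transport} in $W^{1,p}((0,T)\times\Omega)$. With $I_t=[\max(t-T_*,0),t]$,
\begin{align}\label{high}
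\norm{wf(t)}_p+\norm{w\nabla f(t)}_p\ls{}&\mathbf 1_{t\le T_*}\norm{f_0}_{W^{1,p}}+\sup_{I_t}\norm{(f_b,\nabla_{t,x'}f_b)}_{L^p(D)}\nonumber\\
&+\min(T,1/N)^{1/p}\sup_{I_t}\norm{h}_{Y_N}.
\end{align}
\end{theorem}

\begin{proof}
$\bullet$ \textit{Proof of Part (1).} By mollification the identity holds for Lipschitz $\phi$ with the same support properties. Given $\varphi\in C_c^\infty((0,T)\times\Omega)$, let $-\phi(t,x)$ be the integral of $\varphi$ along the forward characteristic from $(t,x)$. By the argument of Lemma \ref{flow}, $\phi$ is such a function, and $\p_t\phi+u\cdot\nabla\phi=\varphi$. Fubini's theorem and preservation of measure give \eqref{formula}. H\"older's inequality in $s$ and \eqref{integ} with $a=\theta q'<1$ give \eqref{low}.

$\bullet$ \textit{Proof of Part (2).} Define $\Phi(z,\cdot)=f_b(z,\cdot)$ for $z\ge0$ and $\Phi(z,\cdot)=f_0(-z,\cdot)$ for $z\le0$. By compatibility $\Phi\in W^{1,p}$, and $f_{\rm in}=\Phi(\tau-X_1(\tau),y)$. The map $x\mapsto(\tau-X_1(\tau),y)$ is Lipschitz and sends Lebesgue measure to a measure with bounded density, so the chain rule applies. Next,
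\[
\nabla\int_\tau^th(s,X(s))\,ds=-h(\tau,0,y)\nabla\tau+\int_\tau^t(\nabla X(s))^{\mathsf T}\nabla h(s,X(s))\,ds .
\]
This holds for smooth $h$, and extends to $h\in L^1(0,T;W^{1,1})$ by Lemma \ref{flow} and the trace theorem. Hence, almost everywhere,
\[
|\nabla f(t,x)|\ls\mathbf 1_{\tau=0}|\nabla f_0|(X(0))+\mathbf 1_{\tau>0}\big(|\nabla_{t,x'}f_b|+|h|_{\gamma_-}|\big)(\tau,y)+\int_\tau^t|\nabla h|(s,X(s))\,ds .
\]
We have $w(x)\le e^{-Nc(t-s)}w(X(s))$. H\"older's inequality and \eqref{integ} with $a=\beta p'$ therefore give
\[
\Big(w(x)\int_\tau^t|\nabla h|(s,X(s))\,ds\Big)^p\ls\int_\tau^te^{-Ncp(t-s)}|wr^\beta\nabla h|^p(s,X(s))\,ds .
\]
Now integrate in $x$, using Lemma \ref{flow}. Both terms containing $h$ acquire the factor $\int_{I_t}e^{-Ncp(t-s)}ds\ls\min(T,1/N)$. The bound for $wf$ is obtained in the same way, and \eqref{high} follows. By the same changes of variables, $f$ solves \eqref{transport} in distributions, so $\p_tf\in L^\infty(0,T;L^p)$. Uniqueness follows from part (1).
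\end{proof}

\subsection{Div--Curl System}

We use two known results. First, since $\Omega$ is Lipschitz and simply connected with connected boundary, every divergence free field in $L^2(\Omega)$ is the curl of a unique divergence free $L^2$ field tangent to $\p\Omega$ \cite[Theorem 3.12]{ABDG}. Second, in a bounded smooth domain $G$, for $j=1,2$ and $1<q<\infty$, a field $v\in L^q(G)$ belongs to $W^{j,q}(G)$ whenever the right side below is finite, and \cite[Corollary 3.5]{AS}
\beq\label{AS}
\norm{v}_{W^{j,q}}\ls\norm{v}_{L^q}+\norm{\curl v}_{W^{j-1,q}}+\norm{\dive v}_{W^{j-1,q}}+\norm{v\cdot\nu}_{W^{j-1/q,q}(\p G)} .
\eeq

For the square pipe we need the condition
\beq\label{edge}
\omega_1=0\quad\text{on the four lateral edges }\{|x_2|=|x_3|=1\};
\eeq
for smooth $D$ it is void. It is no restriction on our data. Indeed, a field $v\in\cX$ tangent to $\gamma_0$ is $C^1$ away from the rims, and $\p_2v_3=\p_3v_2=0$ on these edges.

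\begin{theorem}\label{dc}
Let $v\in L^2(\Omega)$ satisfy $\curl v=\omega$, $\dive v=g$, $v\cdot\nu=0$ on $\gamma_0$ and $v_1=b^\pm$ on $\gamma_\pm$.

(1) For $2\le q<\infty$,
$\ \norm{v}_{W^{1,q}}\ls\norm{\omega}_q+\norm{g}_q+\norm{b^\pm}_{W^{1-1/q,q}}$.

(2) If $\omega\in W^{1,p}$ satisfies \eqref{edge}, then
\beq\label{dc2}
\norm{v}_{\cX}+\|r^\theta\nabla v\|_\infty\ls K:=\norm{\omega}_{W^{1,p}}+\norm{g}_{W^{1,p}}+\norm{b^\pm}_{W^{2-1/p,p}} .
\eeq

(3) If in addition $g=0$, then, with $C$ independent of $N$,
\beq\label{dc3}
\|wr^\beta\nabla^2v\|_p+\norm{\nabla v}_{L^p(\gamma_-)}\le C\norm{w\nabla\omega}_p+C_N\big(\norm{\omega}_p+\norm{b^\pm}_{W^{2-1/p,p}}\big).
\eeq
\end{theorem}

\begin{proof}
Subtracting $\tilde be_1$, where $\tilde b$ is a Sobolev extension of $b^\pm$, we may assume $b^\pm=0$ in (1) and (2). This does not change $\omega_1$.

$\bullet$ \textit{Proof of Part (1).} Reflect $v$ across $\gamma_\pm$, the normal component oddly and the tangential ones evenly. For the square do the same across the lateral faces. We obtain a periodic field on $\mathbb R\times D$ or $\mathbb R^3$ whose curl and divergence are locally in $L^q$. Apply \eqref{AS} with $j=1$ to cutoffs of it, first with exponent $2$, then $\min(q,6)$, then $q$. This gives the estimate with an extra term $\norm{v}_2$. That term is removed by compactness, because the homogeneous problem has only the zero solution.

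$\bullet$ \textit{Proof of Part (2).} By part (1) and Sobolev embedding, $\norm{v}_{W^{1,q}}\ls K$ for every $q<\infty$. Take a Whitney cover of $\Omega$ relative to the rims. It consists of balls $B$ of radius $\rho\sim r|_B$ whose doubles $B^*$ have bounded overlap. We arrange that each $B^*$ is interior, or is centered on a face and meets no other face, or is centered on a lateral edge and meets only its two faces. Below, balls are intersected with $\Omega$. We claim that
\beq\label{local}
\|\nabla^2v\|_{L^p(B)}\ls\norm{\nabla(\omega,g)}_{L^p(B^*)}+\rho^{-1}\big\||\nabla v|+\norm{v}_\infty\big\|_{L^p(B^*)} .
\eeq
Let $x_B$ be the center, let $\chi$ be a standard cutoff between $B$ and $B^*$, and put $\tilde v=\chi(v-v(x_B))$. The constant $v(x_B)$ is tangent to the flat faces through $x_B$, and on a curved face $v(x_B)\cdot\nu=O(\rho\norm{v}_\infty)$. Together with Morrey's inequality, this bounds the right side of \eqref{AS} for $\tilde v$, with $j=2$ and $q=p$, by the right side of \eqref{local}. For the first two kinds of balls, \eqref{local} follows by applying \eqref{AS} in one of finitely many fixed smooth domains.

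For an edge ball, take coordinates in which $\Omega$ is locally $\{x_2,x_3>0\}$. The field $\tilde\omega=\curl\tilde v$ satisfies $\tilde\omega_1=0$ on the edge. Hence the traces of $\tilde\omega_1$ on the two faces extend oddly across the edge in $W^{1-1/p,p}$. By the trace theorem there are compactly supported $Z_3,Z_2,Z^\flat,Z^\sharp\in W^{2,p}(\mathbb R^3)$, with norms $\ls\norm{\tilde\omega}_{W^{1,p}}$, such that
\begin{align*}
&Z_3\text{ is odd and }Z^\flat\text{ is even in }x_3,&&\p_2Z_3=\tilde\omega_1,\quad\p_2Z^\flat=-\tilde\omega_3&&\text{on }\{x_2=0<x_3\},\\
&Z_2\text{ is odd and }Z^\sharp\text{ is even in }x_2,&&\p_3Z_2=-\tilde\omega_1,\quad\p_3Z^\sharp=\tilde\omega_2&&\text{on }\{x_3=0<x_2\}.
\end{align*}
With $Z=(Z^\flat+Z^\sharp,Z_2,Z_3)$, the field $\tilde v-Z$ is tangent to both faces and its curl is normal to both. Its reflection therefore has curl and divergence in $W^{1,p}(\mathbb R^3)$, and the whole space estimate gives \eqref{local}.

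Multiply \eqref{local} by $\rho^\beta$ and sum the $p$-th powers. Since $(1-\beta)p<2$, the function $r^{\beta-1}$ lies in $L^{\tilde p}(\Omega)$ for some $\tilde p>p$. Thus
\[
\|r^\beta\nabla^2v\|_p\ls K+\big\|r^{\beta-1}(|\nabla v|+\norm{v}_\infty)\big\|_p\ls K .
\]
Finally, Morrey's inequality and \eqref{local} give
\[
\sup_B|\nabla v|\ls\rho^{1-3/p}\|\nabla^2v\|_{L^p(B)}+\rho^{-3/p}\norm{\nabla v}_{L^p(B)}\ls K\rho^{-3/q}
\]
for every $q\in[p,\infty)$. We take $q=3/\theta$.

$\bullet$ \textit{Proof of Part (3).} Apply part (2) to $wv$. Its curl $w\omega+\nabla w\times v$ satisfies \eqref{edge}, and its divergence is $v\cdot\nabla w$. Every term in which a derivative falls on $w$ is controlled by part (1) with $q=p$. The trace is controlled because $r^{-\theta}\in L^p(\gamma_-)$.
\end{proof}

For an arbitrary $\omega\in L^2(\Omega)$, let $\psi\in H_0^1(\Omega)$ solve $\Delta\psi=\dive\omega$. Odd reflection across the flat faces and standard elliptic theory give
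\beq\label{psi}
\norm{\nabla\psi}_q\ls\norm{\omega}_q,\qquad\norm{\psi}_{W^{2,p}}\ls\norm{\dive\omega}_p .
\eeq
Let $\cS\omega$ be the divergence free field tangent to $\p\Omega$ with $\curl\cS\omega=\omega-\nabla\psi$. Let $\cH b$ be the harmonic gradient with the normal data in \eqref{euler}. Since $\p_1\psi=0$ on $\gamma_0$, Theorem \ref{dc} (1) and (2) apply to $v=\cS\omega+\cH b$ even if $\dive\omega\ne0$.

\subsection{Vorticity Equations}

Write $u=u_s+v$, $W=\omega_s+\omega$ and $E(t)=\norm{\omega(t)}_{W^{1,p}}$. We use the identity
\beq\label{transpose}
\textstyle\sum_jW_j\nabla u_j=W\cdot\nabla u+W\times\curl u
\eeq
to transpose the stretching term. A solution of \eqref{euler} then satisfies
\beq\label{vort}
\p_t\omega+u\cdot\nabla\omega=h(\omega,v):=\omega_1\nabla U+\textstyle\sum_jW_j\nabla v_j-v\cdot\nabla\omega_s,\qquad v=\cS\omega+\cH b .
\eeq
The advantage of this form is that it preserves \eqref{edge} during the iteration. If $\omega$ satisfies \eqref{edge} and $E+\cB$ is small, then by \eqref{dc2} the field $u$ satisfies \eqref{ucond}, with $c=\frac12\min U$ and a fixed $M$, and
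\beq\label{hbound}
\norm{h(\omega,v)}_{Y_0}\ls E+\cB .
\eeq

\begin{theorem}\label{lwp}
There are $\delta_0,T_0>0$ and $C_0\ge1$ with the following property. For admissible data with $m_0:=\norm{\curl v_0}_{W^{1,p}}+\sup_{[0,T_0]}\cB\le\delta_0$, problem \eqref{euler} has a unique solution on $[0,T_0]$. It satisfies $E\le C_0m_0$ and
\beq\label{recover}
\norm{v}_{\cX}+\norm{\p_tv}_{W^{1,p}}\ls E+\cB .
\eeq
\end{theorem}

\begin{proof}
\textit{Step 1. Iteration.} Let $\omega^1=0$ and $v^n=\cS\omega^n+\cH b$. Let $\omega^{n+1}$ solve \eqref{transport} with velocity $u^n=u_s+v^n$, source $h(\omega^n,v^n)$ and data $\curl v_0$, $\omega_b$. Suppose that $\omega^n$ is Lipschitz in time with values in $L^p$, satisfies \eqref{edge}, and has $E^n\le C_0m_0$. Then \eqref{high} with $N=0$ and \eqref{hbound} give
\[
E^{n+1}\le Cm_0+CT_0^{1/p}(C_0+1)m_0\le C_0m_0,
\]
if we choose $C_0$, then $T_0$, then $\delta_0$. The equation bounds $\p_t\omega^{n+1}$ in $L^p$.

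On a lateral edge $v_2^n=v_3^n=0$, so there $h_1=\sum_jW_j^n\p_1v_j^n=\omega_1^n\p_1v_1^n=0$. The source is continuous away from the rims and is $O(d^{-\theta})$, so \eqref{formula} holds at every point of $\bar\Omega$. The edges are invariant and the first components of the data vanish on them. Hence $\omega^{n+1}$ satisfies \eqref{edge}.

Denote by $\dot\omega^n=\omega^n-\omega^{n-1}$ and $\dot v^n=\cS\dot\omega^n$ the differences. Then $\dot\omega^{n+1}$ has zero data and
\[
(\p_t+u^n\cdot\nabla)\dot\omega^{n+1}=\textstyle\sum_j\big(\dot\omega_j^n\nabla u_j^n+W_j^{n-1}\nabla\dot v_j^n\big)-\dot v^n\cdot\nabla W^n .
\]
We use $d^\theta|\nabla u^n|\le M$, $\norm{\dot v^n}_{H^1}\ls\norm{\dot\omega^n}_2$ and $\nabla W^n\in L^3$. By \eqref{low},
\[
\|\dot\omega^{n+1}(t)\|_2^2\ls\int_0^t\norm{\dot\omega^n(s)}_2^2\,ds .
\]
So $(\omega^n,v^n)$ converges in $C([0,T_0];L^2\times H^1)$. By the uniform bounds, the limit solves \eqref{vort} with the given data and satisfies \eqref{edge} and $E\le C_0m_0$. The same difference estimate, with Gronwall's inequality, shows that any solution of \eqref{euler} with these data coincides with it.

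\textit{Step 2. The divergence.} Let $g=\dive\omega=\Delta\psi$. Since $\curl u=W-\nabla\psi$, equations \eqref{transpose} and \eqref{vort} give
\[
\p_tW+\curl(W\times u)+gu=-W\times\nabla\psi .
\]
Multiply by $\nabla\phi$, for a test function $\phi$, and integrate by parts. At $t=0$ we have $g=0$. On $\gamma_-$ we have $W_1=0$ and $\nabla'\psi=0$, and $\dive'(u_1W'-W_1u')=0$ by \eqref{adm}. So all boundary terms vanish, and
\[
\iint g(\p_t\phi+u\cdot\nabla\phi)=\iint\phi\,\curl W\cdot\nabla\psi .
\]
By \eqref{low}, \eqref{psi} and $W^{2,p}\subset W^{1,\infty}$, we get $\norm{g(t)}_p^p\ls\int_0^t\norm{g}_p^p$. Hence $g=0$ and $\psi=0$.

\textit{Step 3. The velocity.} Now $\omega=\curl v$ and $\curl(\p_tu+W\times u)=0$. As $\Omega$ is simply connected, a pressure exists. Uniqueness for the div--curl system gives $v(0)=v_0$. Estimate \eqref{recover} follows from Theorem \ref{dc}, from $\p_tv=\cS\p_t\omega+\cH\p_tb$, and from \eqref{vort}.
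\end{proof}

The next estimate requires no smallness of $\nabla U$. Write $\langle F\rangle=\sup_{0\le t\le T}e^{\sigma t}F(t)$.

\begin{lemma}\label{highlow}
For each $\sigma\ge0$ there is $\delta_1>0$ such that any solution on $[0,T]$ with $E+\cB\le\delta_1$ satisfies
\[
\langle E\rangle\ls E(0)+\langle\cB\rangle+\langle\norm{\omega}_2\rangle .
\]
\end{lemma}

\begin{proof}
Let $E_N=\norm{w\omega}_p+\norm{w\nabla\omega}_p$. The only linear terms of top order in $\nabla h$ are $\nabla\omega_1\otimes\nabla U$ and $\sum_j\omega_{s,j}\nabla^2v_j$. We treat the second of these, and the trace of $\nabla v$, by \eqref{dc3}. The other linear terms are handled by Theorem \ref{dc} (1), and the quadratic term by \eqref{dc2}. This gives
\[
\norm{h}_{Y_N}\le CE_N+C_N\big(\norm{\omega}_\infty+\cB+\delta_1E\big).
\]
Since $|I_t|\le T_*$, the factor $e^{\sigma t}$ changes only the constant in \eqref{high}, so
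\[
\langle E_N\rangle\le CN^{-1/p}\langle E_N\rangle+C_N\big(E(0)+\langle\cB\rangle+\langle\norm{\omega}_\infty\rangle+\delta_1\langle E\rangle\big).
\]
Fix $N$ with $CN^{-1/p}\le\frac12$. Then $E_N\sim E$. We conclude by using $\norm{\omega}_\infty\le\eps E+C_\eps\norm{\omega}_2$ and taking $\eps$ and $\delta_1$ small.
\end{proof}

\subsection{Linearized Operator}

On the whole of $L^2(\Omega;\mathbb C^3)$ define
\[
\cL=-U\p_1+\cK,\qquad\cK\omega=\omega\cdot\nabla u_s+[\omega_s,\cS\omega],
\]
with domain $\{\omega:\p_1\omega\in L^2,\ \omega|_{\gamma_-}=0\}$. The operator $\cK$ is bounded and $-U\p_1$ generates a contraction semigroup. So $\cL$ generates a $C_0$ semigroup.

\begin{lemma}\label{disp}
Let $\cL\omega=\lambda\omega$ and $v=\cS\omega$. Define the displacement $\xi$ by
\beq\label{xi}
(\lambda+U\p_1)\xi-(\xi\cdot\nabla U)e_1=v,\qquad\xi|_{\gamma_-}=0 .
\eeq
Then $\omega=\curl(\xi\times\omega_s)$. In particular $\omega=\curl v$, and the eigenvalues of $\cL$ are those of \eqref{eig}.
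\end{lemma}

\begin{proof}
Equation \eqref{xi} is a triangular system of ODE in $x_1$, and $v\in H^1$. So $\xi,\p_1\xi\in H^1$. Taking the divergence gives $(\lambda+U\p_1)\dive\xi=0$, and on $\gamma_-$ we have $\dive\xi=v_1/U=0$. Hence $\dive\xi=0$ and $\hat\omega:=\curl(\xi\times\omega_s)=[\omega_s,\xi]$. This field vanishes on $\gamma_-$ because $\omega_{s,1}=0$.

Equation \eqref{xi} reads $\lambda\xi+[u_s,\xi]=v$. Since $[u_s,\omega_s]=0$, the Jacobi identity gives $\lambda\hat\omega+[u_s,\hat\omega]=[\omega_s,v]$. The field $\omega$ solves the same ODE in $x_1$ with the same initial value, so $\omega=\hat\omega$. Conversely, a solution of \eqref{eig} has $v=\cS\omega$ and $\omega$ in the domain of $\cL$.
\end{proof}

\begin{lemma}\label{spec}
For every $a\in\mathbb R$, the spectrum of $\cL$ in $\{\re\lambda\ge a\}$ consists of finitely many eigenvalues $\lambda_l$ of finite algebraic multiplicity, and
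\beq\label{expand}
e^{t\cL}=\sum_le^{\lambda_lt}\Pi_l(t)+O(e^{at}),
\eeq
where $\Pi_l(t)$ is a polynomial in $t$ whose value at $t=0$ is the spectral projection for $\lambda_l$.
\end{lemma}

\begin{proof}
Let $v=\cS\omega$ and $\zeta=wv-\cS(w\omega)$. This field is tangent to $\p\Omega$, and $\dive\zeta=v\cdot\nabla w$. Moreover
\[
\curl(wv)=w\omega-\nabla(w\psi)+\psi\nabla w+\nabla w\times v .
\]
Thus $\curl\zeta$ is the projection of $\psi\nabla w+\nabla w\times v$ orthogonal to $\nabla H_0^1$. By Theorem \ref{dc} (1), $\norm{\zeta}_{H^1}\le C_N(\norm{\psi}_2+\norm{v}_2)$. By Rellich's theorem $w\cS-\cS w$ is compact from $L^2$ to $H^1$, and so $w\cK-\cK w$ is compact on $L^2$.

Therefore $\cL$ is a compact perturbation of $w^{-1}(-U\p_1-NU+\cK)w$, whose semigroup has growth bound at most $\norm{\cK}-N\min U$. A compact perturbation of the generator does not change the essential growth bound \cite[IV.2.12]{EN}. As $N$ is arbitrary, this bound is $-\infty$ for $\cL$. The lemma is the spectral expansion of a quasi-compact semigroup \cite[V.3.1]{EN}, applied to $e^{t(\cL-a)}$.
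\end{proof}

\subsection{Nonlinear Stability and Instability}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (1) is contained in Lemmas \ref{disp} and \ref{spec}. For a solution of \eqref{euler}, extend $\omega_b$ independently of $x_1$. Then $\tilde\omega=\omega-\omega_b$ lies in the domain of $\cL$, and
\beq\label{duh}
\tilde\omega(t)=e^{t\cL}\tilde\omega(0)+\int_0^te^{(t-s)\cL}F(s)\,ds,\qquad F=-\p_t\omega_b+\cK\omega_b+[\omega_s,\cH b]+[\omega,v].
\eeq
By Theorem \ref{dc} (1), $\norm{F}_2\ls\cB+E(E+\cB)$.

$\bullet$ \textit{Proof of Part (2).} By \eqref{expand}, $\|e^{t\cL}\|\ls e^{-\sigma't}$ for some $\sigma'>\sigma$. If $E+\cB\le\delta_2\le\delta_1$ on $[0,T]$, then \eqref{duh} gives
\[
\langle\norm{\omega}_2\rangle\ls E(0)+\langle\cB\rangle+\delta_2\langle E\rangle .
\]
For $\delta_2$ small, Lemma \ref{highlow} then yields $\langle E\rangle\le C_2m$, with $C_2\ge1$ independent of $T$.

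Suppose that this bound holds with $T=nT_0$; it does for $n=0$. Theorem \ref{lwp} continues the solution to $T+T_0$, with $E\le C_0(C_2+1)m$. If $\eps_0$ is small, then $E+\cB\le\delta_2$ on $[0,T+T_0]$, and we recover $\langle E\rangle\le C_2m$ there. Induction and \eqref{recover} prove \eqref{decay}. Uniqueness follows from Theorem \ref{lwp}.

$\bullet$ \textit{Proof of Part (3).} Write $\Lambda=\Lambda(U)$.

\textit{Step 1. Initial data.} Let $\omega$ be an eigenfunction with $\re\lambda=\Lambda$. Then $\dive'\omega'=-\p_1\omega_1\in L^2$ and $\omega_1=-\int_0^{x_1}\dive'\omega'$. Approximate $\omega'$ in $L^2(0,L;H(\dive;D))$ by smooth fields vanishing near $x_1=0$. For the square we may take them to vanish near the lateral edges too, because points of the plane have zero $H^1$ capacity. Define the first component by the same formula. This approximates $\omega$ in $L^2$ by smooth divergence free fields that vanish near $\gamma_-$ and satisfy \eqref{edge}.

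The real or imaginary part $\omega_*$ of a close approximation has a nonzero spectral projection on the line $\re\lambda=\Lambda$. Eigenvectors for distinct eigenvalues are independent. So \eqref{expand} gives an integer $j\ge0$ such that, with $G(t)=(1+t)^je^{\Lambda t}$,
\[
\|e^{t\cL}\omega_*\|_2\ls G(t)\quad\text{for all }t,\qquad\|e^{t\cL}\omega_*\|_2\ge c_1G(t)\quad\text{for large }t,
\]
where $c_1>0$. Take $v_0=\eps\cS\omega_*\in\cX$ and zero boundary data. Define $T_\eps$ by $\eps G(T_\eps)=\delta$, where $\delta$ will be fixed independently of $\eps$.

\textit{Step 2. Bootstrap.} Suppose that $E\le A\eps G$ on $[0,T]\subset[0,T_\eps]$, where $A\delta\le\min(\delta_0,\delta_1)$ and $A^2\delta\le1$. Since $\|e^{t\cL}\|\ls e^{3\Lambda t/2}$, formula \eqref{duh} gives
\beq\label{dev}
\|\omega(t)-\eps e^{t\cL}\omega_*\|_2\ls A^2\eps^2G(t)^2 .
\eeq
Hence $\norm{\omega}_2\ls\eps G$. As $G$ increases, Lemma \ref{highlow} with $\sigma=0$ on $[0,t]$ gives $E(t)\le C_3\eps G(t)$, with $C_3$ independent of $A$ and $\delta$. Take $A=C_0C_3$. Then Theorem \ref{lwp} extends the hypothesis by a time $T_0$, and so it holds up to $T_\eps$.

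For $\delta$ small and then $\eps$ small, \eqref{dev} gives $\norm{\omega(T_\eps)}_2\ge c_1\delta/2$, while $\norm{v(T_\eps)}_{\cX}\ls\delta$. The space $\cX\subset W^{1,p}\cap W^{2,1}$ embeds compactly in $H^1$, so $\norm{v}_{H^1}\le\eps'\norm{v}_{\cX}+C_{\eps'}\norm{v}_2$ for every $\eps'>0$. It follows that $\norm{v(T_\eps)}_2\gtrsim\delta$.
\end{proof}

\section{Stable Shear Flows}

\begin{proof}[\bf Proof of Theorem \ref{stable}]
Let $\lambda$ be an eigenvalue, and let $\xi\ne0$ be given by \eqref{xi}. By Lemma \ref{disp} there is $\phi\in H^1(\Omega)$ with
\[
v=\xi\times\omega_s-\nabla\phi=\xi_1\nabla U-(\xi\cdot\nabla U)e_1-\nabla\phi .
\]
Put $z=(\lambda+U\p_1)\xi$ and $a=(\xi\cdot\nabla U,\ \xi_1\nabla'U)$. Then
\[
z=(-\p_1\phi,\ v'),\qquad z-a=(v_1,\ -\nabla'\phi),\qquad|a|\le|\nabla U||\xi|\le\kappa|U\xi| .
\]
From $|z|^2-|a|^2=2\re z\cdot\overline{(z-a)}-|z-a|^2$ we obtain the pointwise identity
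\[
|z|^2-|a|^2=-2\re v\cdot\nabla\bar\phi-|v_1|^2-|\nabla'\phi|^2 .
\]
Take $w=e^{-Nx_1}$ with $N=\frac12\sqrt{\mu_D}$. Since $\int_\Omega v\cdot\nabla(w^2\bar\phi)=0$,
\[
\norm{wz}_2^2-\norm{wa}_2^2=-4N\re\int_\Omega w^2v_1\bar\phi-\norm{wv_1}_2^2-\norm{w\nabla'\phi}_2^2 .
\]
The function $v_1$ has mean zero on every cross-section. By the Poincar\'e inequality in $D$, the first term on the right is at most $2\norm{wv_1}_2\norm{w\nabla'\phi}_2$. Therefore
\beq\label{upper}
\norm{wz}_2\le\norm{wa}_2\le\kappa\norm{wU\xi}_2 .
\eeq

Now set $\zeta=e^{ix_1\im\lambda/U}wU\xi$ and $n(x')=N+\re\lambda/U$. Then $|wz|=|\p_1\zeta+n\zeta|$ and $\zeta|_{\gamma_-}=0$. Suppose that $n_0:=N+\min(\re\lambda,0)/\min U>0$, so that $n\ge n_0$. We obtain
\[
\norm{wz}_2^2=\norm{\p_1\zeta}_2^2+\norm{n\zeta}_2^2+\int_{\gamma_+}n|\zeta|^2>\Big(\frac{\pi^2}{4L^2}+n_0^2\Big)\norm{wU\xi}_2^2 .
\]
Here we used Wirtinger's inequality. The inequality is strict because the extremal $\sin(\pi x_1/2L)$ does not vanish at $x_1=L$. With \eqref{upper} this gives
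\[
\kappa^2>n_0^2+\frac{\pi^2}{4L^2}.
\]
If $\re\lambda\ge0$, then $n_0=N$ and \eqref{crit} is violated. So \eqref{crit} implies $\Lambda(U)<0$, by Theorem \ref{main} (1). If $\kappa<N$ and $\re\lambda>-(N-\kappa)\min U$, then $n_0>\kappa$, which is again impossible.
\end{proof}

\section{Unstable Shear Flows}

\subsection{Planar and Axisymmetric Modes}

In this section $x=x_1$, and a prime is a derivative. We treat both pipes together by setting
\begin{align*}
&\text{square:}&&y=x_2,&&J=(-1,1),&&\varrho=1,&&V=0,\\
&\text{disk:}&&y=(x_2^2+x_3^2)^{1/2},&&J=(0,1),&&\varrho=1/y,&&V=3/(4y^2).
\end{align*}
Let $H=-\p_y^2+V$ with Dirichlet conditions, and let $R=(0,L)\times J$. By Hardy's inequality, $\p_x^2-H$ is an isomorphism from $H_0^1(R)$ to $H^{-1}(R)$. For $c>0$ define
\[
P_cf(x)=\frac{f(x)}c-\frac\lambda{c^2}\int_0^xe^{-\lambda(x-z)/c}f(z)\,dz .
\]
This operator is bounded on $L^2(0,L)$, entire in $\lambda$ and smooth in $c$. For $f\in H_0^1(0,L)$, the function $\eta=P_cf$ is the solution of $(\lambda+c\p_x)\eta=f'$, $\eta(0)=0$.

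Let $U(y)>0$ be Lipschitz and constant near $\p J$, and suppose that $Q=\varrho^{-1}(\varrho U')'$ is a finite measure. Set
\[
K_U(\lambda)\phi=(\p_x^2-H)^{-1}\big[Q\,P_{U(y)}\phi\big],\qquad\phi\in H_0^1(R).
\]
The space $H_0^1(R)$ embeds in $C^{1/2}(\bar J;L^2(0,L))$, and compactly in $C(\bar J;L^2(0,L))$. So $K_U(\lambda)$ is an entire family of compact operators on $H_0^1(R)$. For the same reason, $K_{U_n}\to K_U$ in norm, locally uniformly in $\lambda$, whenever $U_n\to U$ uniformly and $Q_n\to Q$ weakly as measures.

\begin{lemma}\label{modes}
If $U$ is smooth and $0\ne\phi=K_U(\lambda)\phi$, then $\lambda$ is an eigenvalue.
\end{lemma}

\begin{proof}
The function $\eta=(\p_x^2-H)\phi$ belongs to $H^1(0,L;L^2(J))$, and
\beq\label{eta}
(\lambda+U\p_x)\eta=Q\p_x\phi,\qquad\eta|_{x=0}=0 .
\eeq
For the square take $v=(\p_y\phi,-\p_x\phi,0)$, so that $\omega=-\eta e_3$. For the disk take $v=\curl(y^{-1/2}\phi\,e_\vartheta)$, with $e_\vartheta$ the azimuthal unit vector, so that $\omega=-y^{-1/2}\eta\,e_\vartheta$. The axis has zero $H^1$ capacity and contributes nothing to the curl. In both cases $v\in L^2$ is divergence free and tangent to $\p\Omega$, and $v\in H^1$ by Theorem \ref{dc}. For such fields \eqref{eig} reduces to \eqref{eta}.
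\end{proof}

\begin{lemma}\label{persist}
Let $K_n,K$ be holomorphic families of bounded operators near a closed disk $\Delta$, with $K_n\to K$ uniformly in norm. Suppose that $I-K$ is invertible on $\p\Delta$ but not at some interior point. Then the same is true of $I-K_n$ for large $n$.
\end{lemma}

\begin{proof}
For large $n$ the inverses exist and are uniformly bounded on $\p\Delta$. If they existed throughout $\Delta$ along a subsequence, the maximum principle would bound them uniformly on $\Delta$. Then $I-K$ would be invertible on $\Delta$.
\end{proof}

\subsection{Green Operator}

Let $k\in\frac{2\pi}L\mathbb N$ be large, and put $y_1=\frac12$, $y_2=\frac12+\frac1k$. For $\eta\in L^2(0,L;\mathbb C^2)$, solve $(H-\p_x^2)\phi=\sum_j\eta_j\delta_{y_j}$ and set $(G\eta)_i=\phi(\cdot,y_i)$. On the mode $\sin k_nx$, where $k_n=n\pi/L$, the operator $G$ acts as the matrix $\mathsf G(k_n)$, where
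\[
\mathsf G_{ij}(\zeta)=(H+\zeta^2)^{-1}(y_i,y_j).
\]
By the maximum principle, $\mathsf G_{ij}(\zeta)$ is at most $e^{-\zeta|y_i-y_j|}/(2\zeta)$. Since $0\le V\le12$ on $(\frac14,1)$, it is at least the Dirichlet Green function of $-\p_y^2+\zeta^2+12$ on that interval. Hence $\zeta\mathsf G_{ij}(\zeta)=\frac12e^{-\zeta|y_i-y_j|}+O((1+\zeta)^{-1})$, and
\beq\label{symbol}
\Big|\zeta\mathsf G(\zeta)-\frac12\mathsf M\Big|\ls\min\Big(1,\frac{1+|\zeta-k|}k\Big),\qquad\mathsf M=\begin{pmatrix}1&e^{-1}\\e^{-1}&1\end{pmatrix}.
\eeq
In particular $G:L^2\to H_0^1$ is bounded uniformly in $k$.

Let $\varphi_m$ be real orthonormal eigenfunctions of $H$, with eigenvalues $\ell_m^2$. Then $\ell_m\gtrsim m$ and $|\varphi_m|\ls\ell_m$. For $x<z$ the kernel of $G$ is
\[
G_{ij}(x,z)=\sum_m\varphi_m(y_i)\varphi_m(y_j)\frac{\sinh(\ell_mx)\sinh(\ell_m(L-z))}{\ell_m\sinh(\ell_mL)} .
\]
Let $\rho=L/100$, and let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\rho]$ and $\chi=1$ on $[2\rho,\infty)$. Split $G=\Gl+\Gf$, where $\Gf$ has the kernel $\chi(z-x)G(x,z)$. Then $\Gl\eta(x)$ depends only on the values of $\eta$ on $(0,x+2\rho)$. The kernel of $\Gf$ is smooth and vanishes at $z=0$ and $z=L$. As $k\to\infty$, all four of its entries converge in $C^\infty([0,L]^2)$ to the same function $g(x,z)$, and
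\beq\label{cstar}
\p_x\p_zg(0,L)=-c_*,\qquad c_*=\sum_m\frac{\ell_m\varphi_m(y_1)^2}{\sinh(\ell_mL)}>0 .
\eeq

We measure waves of the form $e^{-ikx}\times$(amplitude) by
\[
[\eta]_x=|\eta(0)|+\int_0^{\min(x,L)}|\eta'+ik\eta|\ \ge\ \sup_{[0,\min(x,L)]}|\eta| .
\]

\begin{lemma}\label{osc}
Let $\eta\in W^{1,1}(0,L)$.

(1) For $0\le x\le L$,
$\ \|(\p_x\Gl+\frac i2\mathsf M)\eta\|_{L^1(0,x)}\ls k^{-1/2}[\eta]_{x+2\rho}$.

(2) Let $F\in C^1[0,L]$ be scalar, and let $\Theta=F$ or $\Theta=\p_xG_{ij}F$. Then
\[
\Big|\int_0^L\eta\Theta\Big|+\Big|\int_0^L\bar\eta\Theta\Big|\ls\frac{\log k}k\,[\eta]_L\norm{F}_{C^1}.
\]
\end{lemma}

\begin{proof}
Integration by parts shows that $\hat\eta(\zeta)=\int_0^Le^{-i\zeta x}\eta\,dx$ satisfies $|\hat\eta(\zeta)|\ls[\eta]_L/(1+|\zeta+k|)$.

$\bullet$ \textit{Proof of Part (1).} For $n\ge1$ the $n$-th cosine coefficient of $(\p_xG+\frac i2\mathsf M)\eta$ is
\[
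-\frac iL\Big(k_n\mathsf G(k_n)-\frac12\mathsf M\Big)\hat\eta(-k_n)+\frac iL\Big(k_n\mathsf G(k_n)+\frac12\mathsf M\Big)\hat\eta(k_n).
\]
By \eqref{symbol} it is $O([\eta]_L/(k+k_n))$, and the same bound holds for $n=0$. So this function has $L^2$ norm $\ls k^{-1/2}[\eta]_L$. An integration by parts gives $\norm{\p_x\Gf\eta}_{L^\infty}\ls k^{-1}[\eta]_L$. This proves (1) with $[\eta]_L$ on the right. Now replace $\eta$ beyond $x+2\rho$ by its continuous extension as a multiple of $e^{-ikz}$. This leaves the left side unchanged and turns $[\eta]_L$ into $[\eta]_{x+2\rho}$.

$\bullet$ \textit{Proof of Part (2).} For $\Theta=F$, integrate by parts. In the other case the sine coefficients of $F$, and hence the cosine coefficients of $\Theta$, are $O(\norm{F}_{C^1}/n)$. It remains to note that $\sum_{n\ge1}n^{-1}(1+|k_n-k|)^{-1}\ls k^{-1}\log k$.
\end{proof}

\subsection{Feedback from Outlet to Inlet}

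\begin{proof}[\bf Proof of Theorem \ref{unstable}]
Let $\mu_0=\Lambda_0+1$ and $A=e^{\mu_0L}/c_*$, and let $\Delta$ be the disk $|\mu-\mu_0|\le\min(\frac12,\frac1L)$. Define $s$, $\alpha$ and $\lambda$ by
\beq\label{param}
\alpha=\frac s{2e},\qquad se^{\alpha L}=Ak^3,\qquad\lambda=i\Big(k+\frac s2\Big)+\mu,\quad\mu\in\Delta .
\eeq
Thus $s\sim\log k$, and $e^{\alpha L}\le k^3$ for large $k$. All estimates below are uniform in $\mu\in\Delta$.

\textit{Step 1. The shear layer.} Let $U=1$ for $y\le y_1$, let $\varrho U'=s\varrho(y_1)$ on $(y_1,y_2)$, and let $U$ be constant for $y\ge y_2$. Then $Q=a_1\delta_{y_1}+a_2\delta_{y_2}$, and with $\mathsf S=\diag(1,-1)$,
\[
\mathsf a:=\diag(a_1,a_2)=s\mathsf S+O(s/k),\qquad\mathsf U:=\diag(U(y_1),U(y_2))=\diag(1,1+s/k)+O(s/k^2).
\]
Under $\eta_j=a_jP_{U(y_j)}\phi(\cdot,y_j)$, the fixed points of $K_U(\lambda)$ correspond bijectively to the solutions of
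\beq\label{kink}
\lambda\eta+\mathsf U\eta'+\mathsf a\,\p_xG\eta=0,\qquad\eta(0)=0 .
\eeq
A direct computation gives
\beq\label{B}
\mathsf U^{-1}\Big(\lambda-\frac i2\mathsf a\mathsf M\Big)=B+O(s^2/k),\qquad B:=ik+\mu-\alpha\mathsf J,\qquad\mathsf J=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\eeq
The matrix $\mathsf J$ is Hermitian and $\mathsf J^2=I$. So $\alpha$ is the spatial growth rate of Rayleigh's instability.

\textit{Step 2. The local problem.} Define $\cE$ by
\[
\mathsf U^{-1}(\lambda+\mathsf U\p_x+\mathsf a\,\p_x\Gl)=\p_x+B+\cE,
\]
and introduce the norms
\[
\tn{\eta}=\sup_{0\le x\le L}e^{-\alpha x}[\eta]_x,\qquad\norm{f}_*=\sup_{0\le x\le L}e^{-\alpha x}\norm{f}_{L^1(0,x)} .
\]
We have $e^{2\alpha\rho}\le k^{3/50}$. By Lemma \ref{osc} (1) and \eqref{B}, for large $k$,
\beq\label{small}
\norm{\cE\eta}_*\le k^{-2/5}\tn{\eta}.
\eeq
Integration by parts gives $\int_0^Le^{-\alpha z}|f|\le(1+\alpha L)\norm{f}_*$. If $\eta'+B\eta=f$, Duhamel's formula therefore gives
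\beq\label{ode}
|\eta(x)|\ls e^{\alpha x}\big(|\eta(0)|+s\norm{f}_*\big).
\eeq
Since $\eta'+ik\eta=(\alpha\mathsf J-\mu)\eta+f$, it follows that $\tn{\eta}\ls|\eta(0)|+s\norm{f}_*$. By \eqref{small} and a Neumann series, the equation $(\p_x+B+\cE)\eta=f$ with given $\eta(0)$ has a unique solution in $W^{1,1}$. It is holomorphic in $\mu$ and obeys the same bound.

Given $F\in C^2([0,L];\mathbb C^2)$, we can thus solve
\beq\label{open}
\lambda\eta+\p_x(\mathsf U\eta+\mathsf a\Gl\eta)=-\mathsf aF,\qquad\eta(0)=0,
\eeq
and define $\mathcal T_k(\mu)F=\p_x\Gf\eta$. This is a holomorphic family of compact operators on $C^2$. Its fixed points correspond bijectively to the solutions of \eqref{kink}. We now compute its limit as $k\to\infty$, normalizing $\norm{F}_{C^2}=1$.

\textit{Step 3. The wave at the outlet.} Put $\tilde\eta=\eta+\lambda^{-1}\mathsf aF$. Then
\[
(\p_x+B+\cE)\tilde\eta=f:=\lambda^{-1}\big(\mathsf aF'+\mathsf U^{-1}\mathsf a\,\p_x\Gl\mathsf aF\big),\qquad\tilde\eta(0)=\lambda^{-1}\mathsf aF(0).
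\]
Since $\norm{f}_{L^1}\ls s^2/k$, Step 2 gives $\tn{\tilde\eta}\ls s^3/k$. By \eqref{param} and \eqref{small},
\beq\label{sizes}
[\tilde\eta]_L\ls s^2k^2,\qquad\norm{\cE\tilde\eta}_{L^1(0,L)}\le e^{\alpha L}\norm{\cE\tilde\eta}_*\ls s^2k^{8/5}.
\eeq
Now
\[
\tilde\eta(L)=e^{-BL}\tilde\eta(0)+\int_0^Le^{-B(L-z)}(f-\cE\tilde\eta)(z)\,dz .
\]
By \eqref{ode} and \eqref{sizes}, the term $\cE\tilde\eta$ contributes $O(s^3k^{8/5})$. The complex conjugates of the entries of $e^{-B(L-z)}$ satisfy $[\,\cdot\,]_L\ls e^{\alpha L}$. So by Lemma \ref{osc} (2), the term $f$ contributes $O(s^2k^{-2}e^{\alpha L}\log k)=O(s^2k)$. Finally $e^{-BL}=e^{-\mu L}(\cosh\alpha L+\mathsf J\sinh\alpha L)$, because $e^{-ikL}=1$. Hence
\beq\label{outlet}
\tilde\eta(L)=\frac{Ak^2}{2i}e^{-\mu L}(I+\mathsf J)\mathsf SF(0)+o(k^2).
\eeq

\textit{Step 4. The signal sent upstream.} Let $\varphi$ be a scalar function, bounded in $C^3[0,L]$, with $\varphi(0)=\varphi(L)=0$. We claim that
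\beq\label{upstream}
\int_0^L\eta\varphi=k^{-2}\tilde\eta(L)\varphi'(L)+o(1).
\eeq
Testing \eqref{open} with $\varphi$ gives
\beq\label{tested}
\lambda\int_0^L\eta\varphi=\mathsf U\int_0^L\tilde\eta\varphi'+\mathsf a\int_0^L(\Gl\tilde\eta)\varphi'+O(s).
\eeq
The entries of the last integral are sums of terms $\int\tilde\eta_j\Theta_{ij}$, where
\[
\Theta_{ij}(z)=(G_{ij}\varphi')(z)-\int_0^L(\Gf)_{ij}(x,z)\varphi'(x)\,dx,\qquad\Theta_{ij}(L)=0 .
\]
Let $\Theta$ be $\varphi'$ or one of the $\Theta_{ij}$. The equation for $\tilde\eta$ gives
\[
B\int_0^L\tilde\eta\Theta=-\big(\tilde\eta\Theta\big)\Big|_0^L+\int_0^L\tilde\eta\Theta'+\int_0^L(f-\cE\tilde\eta)\Theta .
\]
By Lemma \ref{osc} (2) and \eqref{sizes}, the two integrals on the right are $O(s^3k)$ and $O(s^2k^{8/5})$. Also $\tilde\eta(0)=O(s/k)$ and $B^{-1}=(ik)^{-1}+O(s/k^2)$. Thus
\[
\int_0^L\tilde\eta\Theta=\frac ik\tilde\eta(L)\Theta(L)+O(s^2k^{3/5}).
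\]
The right side of \eqref{tested} is therefore $\frac ik\tilde\eta(L)\varphi'(L)+O(s^3k^{3/5})$. Dividing by $\lambda$ proves \eqref{upstream}.

\textit{Step 5. Closing the loop.} Apply \eqref{upstream} with $\varphi=\p_x^l(\Gf)_{ij}(x,\cdot)$ for $l=1,2,3$, and insert \eqref{outlet}. With $\mathbf 1=(1,1)^{\mathsf T}$, we find that $\mathcal T_k(\mu)$ converges in operator norm, uniformly on $\Delta$, to the rank one operator
\[
\mathcal T(\mu)F=\frac A{2i}e^{-\mu L}\,\big\{\mathbf 1^{\mathsf T}(I+\mathsf J)\mathsf SF(0)\big\}\,\p_x\p_zg(\cdot,L)\,\mathbf 1 .
\]
Since $\mathbf 1^{\mathsf T}(I+\mathsf J)\mathsf S\mathbf 1=-2i$, identity \eqref{cstar} shows that its nonzero eigenvalue is $Ac_*e^{-\mu L}=e^{(\mu_0-\mu)L}$. In $\Delta$ this equals $1$ only at $\mu_0$. By Lemma \ref{persist} and compactness, for large $k$ the operator $K_U(\lambda)$ has a nonzero fixed point for some $\mu$ inside $\Delta$, and none for $\mu\in\p\Delta$.

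We have $\norm{U-1}_{L^\infty}\ls s/k$ and $\norm{U'}_{L^q}\ls sk^{-1/q}$. Fix $k$ so large that the required bound by $\eps$ holds. Now mollify $\varrho U'$, keeping $U=1$ for small $y$. This gives smooth monotone profiles $U_n$, constant near $\p J$, with $U_n\to U$ in $L^\infty\cap W^{1,q}$ and $K_{U_n}\to K_U$. By Lemmas \ref{persist} and \ref{modes}, for large $n$ the profile $U_n$ has an eigenvalue with $\re\lambda\ge\mu_0-\frac12>\Lambda_0$.
\end{proof}

\end{document}
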